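\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathscr F}
\newcommand{\V}{\mathscr V}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Lax}{\mathbf{Lax}}
\newcommand{\Colax}{\mathbf{Colax}}
\newcommand{\Fun}{\mathbb F\mathbf{un}}
\newcommand{\Mod}{\mathbb M\mathbf{od}}
\newcommand{\SMod}{\mathcal M\mathbf{od}}
\newcommand{\tc}{\mathscr}
\newcommand{\fc}{\mathbb}
\newcommand{\sk}{\mathcal}
\newcommand{\wb}{\overline{w}}
\newcommand{\wbp}{\overline{w'}}
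\newcommand{\tto}{\Rightarrow}

\title[The symmetry of internalisation by transposition]{The symmetry of internalisation\\by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C30, 18D20, 18N10}

\begin{document}

\begin{abstract}
Arkor, Bourke and Ko proved that, for enhanced limit 2-sketches $\sk S$ and $\sk T$, models of $\sk S$ in models of $\sk T$ are the same as models of $\sk T$ in models of $\sk S$, provided that lax and colax morphisms are exchanged. We give a short, elementary proof of their theorem in its full generality. The isomorphism transposes rows and columns, and its verification comes down to reading one hexagon in two ways. The limits needed in applications exist because limits commute with limits. No multicategories, Gray tensor products, marked lax limits or monadicity theorems are used.
\end{abstract}

\maketitle
\tableofcontents

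\section{Introduction}

A monoidal double category has two standard descriptions. It is a pseudomonoid among double categories, and it is a pseudocategory among monoidal categories. In both descriptions some of the structure maps are strict and others are weak, so the natural setting is that of enhanced 2-categories, or $\F$-categories \cite{LS12}. Arkor, Bourke and Ko \cite{ABK24} showed that this double description is an instance of a general theorem, the \emph{symmetry of internalisation}. For limit $\F$-sketches $\sk S$ and $\sk T$, and an $\F$-category $\fc C$ with suitable limits, there is an isomorphism
\begin{equation}\label{eq:main}
\Mod_{w',w}(\sk S,\Mod_{\wbp,\wb}(\sk T,\fc C))\;\cong\;\Mod_{\wbp,\wb}(\sk T,\Mod_{w',w}(\sk S,\fc C)).
\end{equation}
Here $w'$ and $w$ record how weak the tight and loose morphisms of models are, and the bar exchanges lax and colax.

Their proof has two parts. The first defines $\F$-multifunctors of every arity, assembles them into a multicategory by refining one due to Verity, proves that it is left- and right-closed, lifts this structure to sketches, and applies the Yoneda lemma. The second shows that tight limits of models are pointwise. It converts weighted limits into marked lax limits over an $\F$-category of elements, and then constructs the mediating cells by hand.

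Our purpose is to show that this apparatus is not needed for \eqref{eq:main}. Two observations replace it.

The first is that the equations defining a 2-category of lax transformations come in mirror-image pairs. The axioms for a transformation mirror the formula for composing transformations and the axiom for a modification. Passing from lax to colax transformations only exchanges the roles of the equations in each pair. In notation that reflects this, the two sides of \eqref{eq:main} visibly have the same objects. They have the same morphisms because one hexagon expresses the modification axiom in both variables. Everything concerning tightness, weakness and cones is then a condition on individual rows, columns and crossings, and is unaffected by transposition.

The second is that a category of loose transformations $F\rightsquigarrow N$ is obtained from the categories $\fc C_\lambda(FA,NB)$ by taking limits. It therefore sends pointwise limits in $N$ to limits, and there are no mediating cells to construct.

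We obtain the main theorem \cite[Theorem~7.4]{ABK24} for all pairs $w'\le w$. We also obtain its version for arbitrary sketches \cite[Proposition~7.1]{ABK24} and the version for tight limits that is used in applications \cite[Theorem~7.5]{ABK24}. From \cite{ABK24} we take only definitions and examples. Beyond definitions, the proof uses two standard facts about weighted limits, which we state in Section~\ref{sec:limits}. We do not reconstruct the closed monoidal structures of \cite[\S6]{ABK24}, which are of interest in their own right.

\subsection{Outline of the paper}

Sections~\ref{sec:conventions} and~\ref{sec:limits} fix conventions and recall weighted limits. Section~\ref{sec:sketches} defines the $\F$-categories of functors and of models. Section~\ref{sec:transposition} proves the transposition isomorphism, from which Section~\ref{sec:symmetry} deduces the symmetry of internalisation. Tight limits are treated in Appendix~\ref{sec:creation}.

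\subsection{Related work}

\subsubsection{Functors of two variables}
For 2-categories, the description of a 2-functor into a lax functor 2-category as a quasi-functor of two variables is due to Gray \cite[\S I,4]{Gra74}. So is the cubical condition that appears below as a hexagon; see also \cite[\S1.3]{Ver92}. Isomorphisms between iterated functor 2-categories are customarily read off from the Gray tensor product, as in \cite[\S5.1]{Hir23}, and a marked Gray tensor product of $(\infty,2)$-categories is studied in \cite[\S2.3]{AHM26}. Thus Lemma~\ref{lem:transposition} is classical as a statement. We prove it directly, so as not to depend on the coherence of a tensor product or of a multicategory.

The view of naturality 2-cells as crossings of strings is used by Nikoli\'c \cite{Nik18} and by Faul, Manuell and Siqueira \cite{FMS21}. The latter authors describe iterated 2-categories of lax functors explicitly, with transformations of the same direction in both variables. Our two readings of the hexagon are the two familiar derivations of the Yang--Baxter equation in a braided monoidal category (cf.\ \cite{JS93}).

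\subsubsection{Limits of models}
Lax ends were introduced by Bozapalides \cite{Boz77}. Hirata \cite[\S3]{Hir22} shows that categories of lax transformations are lax ends, builds these from inserters and equifiers, and concludes that they commute with weighted limits. Lemma~\ref{lem:continuity} adapts that idea to the enhanced setting. Ko \cite{Ko26} treats the larger class of rigged limits by proving a monadicity theorem, for sketches with tight cones and models in a locally presentable $\F$-category. Our argument covers only tight limits, but makes no assumption on the sketch and no presentability assumption.

\section{Notational conventions}\label{sec:conventions}

\subsection{Notation}
The letters $\tc S,\tc T,\tc C$ denote 2-categories or enriched categories, $\fc S,\fc T,\fc C$ denote $\F$-categories, and $\sk S,\sk T,\sk C$ denote sketches on these $\F$-categories. Juxtaposition denotes composition of 1-cells and whiskering. A dot denotes vertical composition of 2-cells. Both are read from right to left.

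\subsection{Size conventions}
We write $\CAT$ for the 2-category of small categories. As in \cite[\S2.2]{ABK24}, sketches and the $\F$-categories in which they are modelled are small, and large examples are accommodated by a universe.

\section{Background on weighted limits}\label{sec:limits}

Let $\V$ be a complete and cocomplete symmetric monoidal closed category. A cone with weight $W\colon\tc J\to\V$, diagram $D\colon\tc J\to\tc C$ and vertex $X$ is a $\V$-natural transformation $W\tto\tc C(X,D-)$. It is \emph{limiting} if the induced morphism $\tc C(Z,X)\to[\tc J,\V](W,\tc C(Z,D-))$ is invertible for every $Z$. We say that a $\V$-functor \emph{realises} a cone if it sends it to a limiting cone. We use the following two facts from \cite[\S3.3]{Kel82}.

\begin{itemize}
\item[(K1)] If $\tc C$ admits $W$-weighted limits, then so does $[\tc S,\tc C]$, and a $W$-weighted cone in $[\tc S,\tc C]$ is limiting if and only if it is pointwise limiting.
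\item[(K2)] A pointwise weighted limit of $\V$-functors that realise a given cone also realises that cone.
\end{itemize}

Fact (K2) is the interchange of limits. If $P=\{V,P_i\}$ pointwise, and each $P_i$ realises a cone with weight $W$, diagram $D$ and vertex $X$, then the comparison morphism for $P$ is the composite
\begin{align*}
\tc C(Z,PX)&\cong\{V,\tc C(Z,P_iX)\}\cong\{V,\{W,\tc C(Z,P_iD_j)\}\}\\
&\cong\{W,\{V,\tc C(Z,P_iD_j)\}\}\cong\{W,\tc C(Z,PD_j)\}.
\end{align*}

\begin{example}[Limits in $\CAT$]\label{ex:limits}
The following are weighted limits \cite{Kel89}. Let $G,H\colon\tc X\to\tc Y$ be functors, and let $\eta,\eta'\colon G\tto H$ be natural transformations. The \emph{inserter} of $G$ and $H$ has as objects the pairs $(x,\xi\colon Gx\to Hx)$, and as morphisms the $m\colon x\to x'$ with $Hm\circ\xi=\xi'\circ Gm$. The \emph{equifier} of $\eta$ and $\eta'$ is the full subcategory of $\tc X$ on which $\eta_x=\eta'_x$. The \emph{identifier} and the \emph{inverter} of $\eta$ are the full subcategories on which $\eta_x$ is, respectively, an identity and invertible.
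\end{example}

\section{Enhanced 2-sketches and their models}\label{sec:sketches}

\subsection{Lax and colax transformations}

\begin{notation}
Let $\phi$ be a transformation between 2-functors $M,N\colon\tc S\to\tc C$. We write $\phi$ for any of its components, and we write a cell of $\tc S$ in place of its image under $M$ or $N$. For example, given $f\colon A\to B$, the word $f\phi$ means $Nf\circ\phi_A$ and the word $\phi f$ means $\phi_B\circ Mf$. The omitted labels are recovered by reading a word from its domain. We do the same when there are several variables.

The naturality 2-cells of a lax or colax transformation are called \emph{crossings}, and are written $\chi_{a,b}\colon ab\tto ba$. So a lax transformation has crossings $\chi_{f,\phi}$, and a colax transformation has crossings $\chi_{\phi,f}$.
\end{notation}

Consider the following rules, in which $\alpha\colon a\tto a'$ and $\beta\colon b\tto b'$ are 2-cells.
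\begin{gather}
\chi_{1,b}=1,\qquad \chi_{a_2a_1,b}=\chi_{a_2,b}\,a_1\cdot a_2\,\chi_{a_1,b},\tag{L1}\\
b\alpha\cdot\chi_{a,b}=\chi_{a',b}\cdot\alpha b,\tag{L2}\\
\chi_{a,1}=1,\qquad \chi_{a,b_2b_1}=b_2\,\chi_{a,b_1}\cdot\chi_{a,b_2}\,b_1,\tag{R1}\\
\beta a\cdot\chi_{a,b}=\chi_{a,b'}\cdot a\beta.\tag{R2}
\end{gather}
They give the usual definitions of the 2-categories $\Lax(\tc S,\tc C)$ and $\Colax(\tc S,\tc C)$, whose objects are the 2-functors $\tc S\to\tc C$, as follows.
\begin{center}
\begin{tabular}{lcc}
&$\Lax(\tc S,\tc C)$&$\Colax(\tc S,\tc C)$\\\hline
index of $\chi$ that ranges over $\tc S$&left&right\\
axioms for a transformation&(L1), (L2)&(R1), (R2)\\
crossings of identities and composites&(R1)&(L1)\\
axiom for a modification&(R2)&(L2)
\end{tabular}
\end{center}
Components of transformations and of modifications are composed in $\tc C$. In particular, an equation between parallel modifications holds if and only if it holds componentwise.

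\subsection{\texorpdfstring{$\F$}{F}-categories of functors}

An \emph{$\F$-category} $\fc C$ is a 2-category $\fc C_\lambda$, whose 1-cells are called \emph{loose}, with a class of \emph{tight} 1-cells that contains the identities and is closed under composition. The tight 1-cells span a locally full sub-2-category $\fc C_\tau$. An \emph{$\F$-functor} is a 2-functor that preserves tightness. These are the categories and functors enriched in the cartesian closed category $\F$ of full embeddings of categories \cite[\S3]{LS12}.

Each weight $W\colon\tc J\to\CAT$ gives an $\F$-weight $W^+$, by declaring everything in $\tc J$ and in each $W(j)$ to be tight. These are the weights for \emph{tight limits}. A $W^+$-weighted cone in $\fc C$ is a $W$-weighted cone in $\fc C_\tau$. It is limiting precisely when it is limiting in both $\fc C_\tau$ and $\fc C_\lambda$, because these two conditions are the tight and loose parts of its universal property.

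\begin{notation}
The \emph{weaknesses} are $s$, $p$, $l$ and $c$, ordered by $s\le p\le l$ and $p\le c$. The involution $w\mapsto\wb$ fixes $s$ and $p$ and exchanges $l$ and $c$. A 2-cell has \emph{type $s$} if it is an identity, and \emph{type $p$} if it is invertible. Every 2-cell has \emph{type $l$} and \emph{type $c$}. Thus having type $w$ and having type $\wb$ are the same condition.
\end{notation}

\begin{definition}[{\cite[\S5.2]{ABK24}}]
Let $w'\le w$. The $\F$-category $\Fun_{w',w}(\fc S,\fc C)$ has the $\F$-functors $\fc S\to\fc C$ as objects. A loose morphism is a lax transformation (a colax one if $w=c$) whose crossings all have type $w$, and whose crossings with tight morphisms of $\fc S$ have type $w'$. It is tight if all its components are tight and all its crossings have type $w'$. The 2-cells are the modifications.
\end{definition}

When $w\le p$ we may equally use colax transformations, since inverting the crossings turns (L1) and (L2) into (R1) and (R2), and conversely. As in \cite{ABK24}, we identify the two presentations. Note that $\Fun_{s,s}(\fc S,\fc C)$ is the enriched functor category $[\fc S,\fc C]$.

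\subsection{\texorpdfstring{$\F$}{F}-categories of models}

\begin{definition}[{\cite[\S\S5--6]{ABK24}}]
An \emph{$\F$-sketch} $\sk S$ is an $\F$-category $\fc S$ with a class of \emph{distinguished} weighted cones. It is a \emph{$\Psi$-limit sketch} if their weights all lie in the class $\Psi$. A \emph{model} of $\sk S$ in a sketch $\sk C$ is an $\F$-functor $\fc S\to\fc C$ that preserves distinguished cones. The models span a full sub-$\F$-category $\Mod_{w',w}(\sk S,\sk C)$ of $\Fun_{w',w}(\fc S,\fc C)$. This underlies a sketch $\SMod_{w',w}(\sk S,\sk C)$, in which a cone is distinguished when its evaluation at every object of $\fc S$ is distinguished in $\sk C$.
\end{definition}

An $\F$-category is regarded as a sketch by distinguishing its limiting cones. So a model of $\sk S$ in an $\F$-category is an $\F$-functor that realises each distinguished cone of $\sk S$.

\section{Transposition}\label{sec:transposition}

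We use $f\colon A\to B$ for 1-cells of $\tc S$ and $u\colon X\to Y$ for 1-cells of $\tc T$. If $x$ is a family indexed by $\tc S$ and $\tc T$, we call $x(A,-)$ a \emph{row} and $x(-,X)$ a \emph{column}.

\begin{lemma}\label{lem:transposition}
For 2-categories $\tc S$, $\tc T$ and $\tc C$, there is an isomorphism
\[\Lax(\tc S,\Colax(\tc T,\tc C))\cong\Colax(\tc T,\Lax(\tc S,\tc C)).\]
Explicitly, the cells of both sides have the following description.
\begin{enumerate}
\item An object $M$ consists of 2-functors $M(A,-)$ and $M(-,X)$ that agree on objects, together with crossings
\[\chi_{f,u}\colon M(f,Y)\,M(A,u)\tto M(B,u)\,M(f,X)\]
satisfying all four rules.
\item A 1-cell $\phi\colon M\to N$ consists of colax transformations $\phi(A,-)\colon M(A,-)\to N(A,-)$ and lax transformations $\phi(-,X)\colon M(-,X)\to N(-,X)$ with common components $\phi(A,X)$, such that
\begin{equation}\label{eq:hexagon}
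u\,\chi_{f,\phi}\cdot\chi_{f,u}\,\phi\cdot f\,\chi_{\phi,u}\;=\;\chi_{\phi,u}\,f\cdot\phi\,\chi_{f,u}\cdot\chi_{f,\phi}\,u\;\colon\; f\phi u\tto u\phi f.
\end{equation}
\item A 2-cell is a family of 2-cells $m(A,X)$ whose rows and columns are modifications.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An object on the left assigns to each $A$ a 2-functor $M(A,-)$. To each $f$ it assigns a colax transformation, that is, 1-cells $M(f,X)$ and crossings $\chi_{f,u}$ satisfying (R1) and (R2). To each 2-cell $\alpha$ it assigns a modification, that is, 2-cells $M(\alpha,X)$ satisfying (L2). The assignment is 2-functorial precisely when it is so on components, which says that each $M(-,X)$ is a 2-functor, and on crossings, which is (L1). On the right, the same reading applies with rows and columns exchanged, and L and R exchanged.

(2) A 1-cell on the left consists of colax transformations $\phi(A,-)$ and modifications $\chi_{f,\phi}\colon f\phi\tto\phi f$ satisfying (L1) and (L2). These two axioms are equations between modifications, so they say exactly that each $\phi(-,X)$ is a lax transformation. The requirement that $\chi_{f,\phi}$ be a modification is
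\[u\,\chi_{f,\phi}\cdot\chi_{f\phi,u}=\chi_{\phi f,u}\cdot\chi_{f,\phi}\,u.\]
Composition of colax transformations gives $\chi_{f\phi,u}=\chi_{f,u}\,\phi\cdot f\,\chi_{\phi,u}$ and $\chi_{\phi f,u}=\chi_{\phi,u}\,f\cdot\phi\,\chi_{f,u}$. So this requirement is \eqref{eq:hexagon}.

Likewise, a 1-cell on the right consists of lax columns and colax rows such that each $\chi_{\phi,u}\colon\phi u\tto u\phi$ is a modification, that is,
\[\chi_{f,u\phi}\cdot f\,\chi_{\phi,u}=\chi_{\phi,u}\,f\cdot\chi_{f,\phi u}.\]
Composition of lax transformations gives $\chi_{f,u\phi}=u\,\chi_{f,\phi}\cdot\chi_{f,u}\,\phi$ and $\chi_{f,\phi u}=\phi\,\chi_{f,u}\cdot\chi_{f,\phi}\,u$. So this requirement is again \eqref{eq:hexagon}.

(3) A 2-cell on the left is a family of modifications $m(A,-)$ satisfying (R2). Componentwise, (R2) says that each $m(-,X)$ is a modification. On the right, rows and columns are exchanged and (L2) replaces (R2).

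It remains to compare identities and composites. On the left, the rows of 1-cells compose in $\Colax(\tc T,\tc C)$ by definition. Their columns compose in $\Lax(\tc S,\tc C)$, because the formulas (R1) are evaluated componentwise. The same holds on the right, using (L1). On both sides, 2-cells compose componentwise in $\tc C$.
\end{proof}

\begin{proposition}\label{prop:enhanced}
Let $w'\le w$, and let $\fc S$, $\fc T$ and $\fc C$ be $\F$-categories. There is an isomorphism of $\F$-categories
\[\Fun_{w',w}(\fc S,\Fun_{\wbp,\wb}(\fc T,\fc C))\cong\Fun_{\wbp,\wb}(\fc T,\Fun_{w',w}(\fc S,\fc C))\]
that preserves rows and columns.
\end{proposition}

\begin{proof}
By exchanging the two sides if necessary, we may assume that $w\ne c$. Present $\Fun_{w',w}$ by lax transformations and $\Fun_{\wbp,\wb}$ by colax transformations. The two sides are then locally full sub-2-categories of the two sides of Lemma~\ref{lem:transposition}, applied to $\fc S_\lambda$, $\fc T_\lambda$ and $\fc C_\lambda$.

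A modification has a given type if and only if all its components do. Indeed, componentwise inverses form a modification, and if the components are identities then (L2) or (R2) forces the source and target to have equal crossings. Hence on both sides the defining conditions read as follows.
\begin{enumerate}
\item An object $M$ is admitted when its rows and columns are $\F$-functors, every $\chi_{f,u}$ has type $w$, and $\chi_{f,u}$ has type $w'$ whenever $f$ or $u$ is tight.
\item A 1-cell is a loose morphism when its rows are loose morphisms of $\Fun_{\wbp,\wb}(\fc T,\fc C)$ and its columns are loose morphisms of $\Fun_{w',w}(\fc S,\fc C)$.
\item A loose morphism is tight when all its rows and columns are tight.
\end{enumerate}
To see (1) on the left, note that $M(f,-)$ must be a loose morphism, which gives type $w$ in general and type $w'$ for tight $u$. It must also be tight when $f$ is, which gives tightness of $M(f,X)$ and type $w'$ for tight $f$. On the right, $f$ and $u$ exchange roles. For (2) and (3), the conditions on the rows concern the components of the outer transformation on the left, and the remaining conditions concern its crossings. On the right, rows and columns exchange roles.
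\end{proof}

\section{The symmetry of internalisation}\label{sec:symmetry}

\subsection{The main symmetry results}

\begin{proposition}\label{prop:sketches}
Let $w'\le w$, and let $\sk S$, $\sk T$ and $\sk C$ be $\F$-sketches. Transposition restricts to an isomorphism of $\F$-sketches
\[\SMod_{w',w}(\sk S,\SMod_{\wbp,\wb}(\sk T,\sk C))\cong\SMod_{\wbp,\wb}(\sk T,\SMod_{w',w}(\sk S,\sk C)).\]
\end{proposition}

\begin{proof}
Since distinguished cones of models are defined pointwise, each side is the full sub-$\F$-category of the corresponding side of Proposition~\ref{prop:enhanced} on those $M$ whose rows are models of $\sk T$ and whose columns are models of $\sk S$. On each side, a cone is distinguished when its evaluation at every pair $(A,X)$ is distinguished in $\sk C$. Transposition respects both conditions.
\end{proof}

\begin{definition}[{\cite[Definition~7.2]{ABK24}}]
A class $\Psi$ of $\F$-weights is \emph{$(w',w)$-created} if the following holds for every $\Psi$-limit sketch $\sk S$ and every $\Psi$-complete $\F$-category $\fc C$: the $\F$-category $\Mod_{w',w}(\sk S,\fc C)$ is $\Psi$-complete, and its evaluation $\F$-functors to $\fc C$ preserve and jointly reflect $\Psi$-limits.
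\end{definition}

\begin{theorem}\label{thm:main}
Let $w'\le w$, and let $\Psi$ be both $(w',w)$-created and $(\wbp,\wb)$-created. For $\Psi$-limit $\F$-sketches $\sk S$ and $\sk T$, and a $\Psi$-complete $\F$-category $\fc C$, there is an isomorphism of $\Psi$-complete $\F$-categories
\[\Mod_{w',w}(\sk S,\Mod_{\wbp,\wb}(\sk T,\fc C))\cong\Mod_{\wbp,\wb}(\sk T,\Mod_{w',w}(\sk S,\fc C)),\]
where, at both levels, a model is an $\F$-functor that sends distinguished cones to limiting cones.
\end{theorem}

\begin{proof}
By hypothesis, a cone with weight in $\Psi$ in either of the inner $\F$-categories is limiting if and only if it is pointwise limiting, that is, distinguished. So the two sides are the $\F$-categories underlying those of Proposition~\ref{prop:sketches}. Each is $\Psi$-complete by two applications of the hypothesis.
\end{proof}

For tight limits the hypothesis on $\Psi$ is automatic. Write $\Mod_w$ for $\Mod_{s,w}$.

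\begin{theorem}\label{thm:tight}
Let $w$ be a weakness and let $\Psi$ be a class of weights for tight limits. For $\Psi$-limit $\F$-sketches $\sk S$ and $\sk T$, and a $\Psi$-complete $\F$-category $\fc C$, there is an isomorphism of $\Psi$-complete $\F$-categories
\[\Mod_w(\sk S,\Mod_{\wb}(\sk T,\fc C))\cong\Mod_{\wb}(\sk T,\Mod_w(\sk S,\fc C)).\]
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:created} below.
\end{proof}

\subsection{Applications}

The applications of the symmetry in \cite[\S7.2]{ABK24} are instances of Theorem~\ref{thm:tight}, and transposition makes the correspondences explicit.

\begin{example}
Let $\fc C$ be the 2-category of categories, with every functor tight, and take the sketches of \cite[\S5.3]{ABK24}. If $\sk S$ is the sketch for pseudomonoids, $\sk T$ is the sketch for pseudocategories and $w=p$, we obtain the two descriptions of a monoidal double category. The crossing of the tensor product with composition is the interchange isomorphism. One side reads it as the compositor of the tensor product, and the other as the monoidal constraint of composition. If instead both sketches are that for pseudomonoids and $w=l$, we obtain the two descriptions of a duoidal category.
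\end{example}

\appendix
\section{Creation of tight limits}\label{sec:creation}

Fix $\F$-categories $\fc S$ and $\fc C$, and put $\tc A=[\fc S,\fc C]_\tau$. The 1-cells of $\tc A$ are the 2-natural transformations with tight components. Thus $\tc A=\Fun_{s,w}(\fc S,\fc C)_\tau$ for every weakness $w$.

\begin{lemma}\label{lem:continuity}
Let $\pi$ be a weighted cone in the 2-category $\tc A$ whose evaluation at every object of $\fc S$ is limiting in $\fc C_\lambda$. Then $\pi$ is limiting in $\Fun_{s,w}(\fc S,\fc C)_\lambda$.
\end{lemma}

\begin{proof}
Fix an $\F$-functor $F\colon\fc S\to\fc C$, and consider the 2-functors $\tc A\to\CAT$ given by
\[P(N)=\Fun_{s,w}(\fc S,\fc C)_\lambda(F,N),\qquad H_{A,B}(N)=\fc C_\lambda(FA,NB).\]
By hypothesis each $H_{A,B}$ realises $\pi$, and we must show that $P$ does. By (K2), it is enough to build $P$ from the $H_{A,B}$ by iterated pointwise limits in $[\tc A,\CAT]$. We use the limits of Example~\ref{ex:limits}, assuming first that $w\ne c$.

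Precomposition with $Ff$ and postcomposition with $Nf$ define 1-cells between the $H_{A,B}$ in $[\tc A,\CAT]$. For postcomposition, this is because the 1-cells of $\tc A$ are strictly natural. In the same way, $F\alpha$ and $N\alpha$ define 2-cells. Now proceed in four steps.
\begin{enumerate}
\item Let $P_1=\prod_AH_{A,A}$. An object of $P_1(N)$ is a family of components $\phi_A\colon FA\rightsquigarrow NA$.
\item Let $P_2$ be the inserter of the two 1-cells $P_1\to\prod_{f\colon A\to B}H_{A,B}$ that send $\phi$ to $(f\phi)_f$ and to $(\phi f)_f$. An object of $P_2(N)$ is a family of components with crossings $\chi_{f,\phi}$, subject to no axioms. A morphism is a family of 2-cells satisfying (R2).
\item Each $\chi_{f,-}$ is a 2-cell between 1-cells $P_2\to H_{A,B}$. So each instance of (L1) or (L2) equates two parallel 2-cells between 1-cells from $P_2$ to some $H_{A,B}$. Collect these into one parallel pair, with values in a product of the $H_{A,B}$, and let $P_3$ be its equifier. Then $P_3(N)$ is the category of lax transformations from $F$ to $N$ and modifications.
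\item Form the identifier of the 2-cell $(\chi_{f,-})_f$ on $P_3$, where $f$ ranges over the tight morphisms, or over all morphisms if $w=s$. If $w=p$, form also the inverter of $(\chi_{f,-})_f$, with $f$ ranging over all morphisms. Call the result $P_4$.
\end{enumerate}
By construction, $P_4(N)=P(N)$. A 1-cell $\psi$ of $\tc A$ acts on $P_4$ by whiskering components and crossings. Since the crossings of $\psi$ are identities, (R1) shows that this is composition with $\psi$. The 2-cells of $\tc A$ act componentwise on both $P_4$ and $P$. Hence $P_4=P$.

For $w=c$, exchange the two 1-cells in step (2), and exchange L and R throughout.
\end{proof}

\begin{proposition}\label{prop:created}
Every class $\Psi$ of weights for tight limits is $(s,w)$-created, for every weakness $w$.
\end{proposition}

\begin{proof}
Let $\sk S$ be a sketch, let $\fc C$ be $\Psi$-complete, and let $W^+\in\Psi$. The $W^+$-weighted diagrams and cones in $\Fun_{s,w}(\fc S,\fc C)$ and in $[\fc S,\fc C]$ coincide, since in both cases they are the $W$-weighted diagrams and cones in $\tc A$.

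Suppose such a cone is pointwise limiting. By (K1) it is limiting in $[\fc S,\fc C]$, and hence in $\tc A$. By Lemma~\ref{lem:continuity} it is limiting in $\Fun_{s,w}(\fc S,\fc C)_\lambda$. So it is limiting in $\Fun_{s,w}(\fc S,\fc C)$, and therefore in any full sub-$\F$-category that contains it. This shows that the evaluation $\F$-functors on $\Mod_{s,w}(\sk S,\fc C)$ jointly reflect $W^+$-weighted limits.

By (K1), every diagram of models has a pointwise limiting $W^+$-weighted cone in $[\fc S,\fc C]$, and by (K2) its vertex is a model. So $\Mod_{s,w}(\sk S,\fc C)$ admits $W^+$-weighted limits. The evaluation $\F$-functors preserve them, because any limiting cone is isomorphic, by a tight isomorphism, to the pointwise one.
\end{proof}

\end{document}
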